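\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{mainthm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\Qp}{\mathbb Q_p}

\title[Linearity of definably semisimple groups]{A short proof of linearity for definably semisimple groups interpretable in $p$-adically closed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Halevi, Hasson and Peterzil proved that a definably semisimple group interpretable in a $p$-adically closed field is definably linear modulo a finite normal subgroup. We give a short proof, which also covers analytic expansions. It rests on an elementary observation: a definably semisimple group of finite dp-rank, in any NIP structure, has uniform finiteness. This replaces the theory of infinitesimal subgroups and the case analysis over imaginary sorts.
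\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a finite extension of $\Qp$, either as a pure valued field or expanded by all restricted analytic functions. Let $K$ be any structure elementarily equivalent to $F$. No saturation is assumed. Throughout, \emph{definable} means definable with parameters, imaginary sorts allowed. Thus ``definable'' and ``interpretable'' are synonyms.

A definable group $G$ is \emph{definably semisimple} if it has no infinite definable abelian normal subgroup. Write $g^G$ for the conjugacy class of $g$. The \emph{FC-centre} of $G$ is the normal subgroup
\[
\Delta(G)=\{g\in G: g^G\text{ is finite}\}.
\]

\begin{mainthm}
Let $G$ be a definably semisimple group interpretable in $K$. Then $\Delta(G)$ is finite, and it is the kernel of a definable homomorphism $G\to\GL_d(K)$ for some $d$.
\end{mainthm}

If $|\Delta(G)|=k$, then $\Delta(G)=\{g:|g^G|\le k\}$. So $H=\Delta(G)$ is a finite normal subgroup, defined over the same parameters as $G$, and $G/H$ is definably isomorphic to a definable $K$-linear group. This is Theorem~1 of Halevi, Hasson and Peterzil \cite{HHP1}, including the analytic version stated there.

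\subsection*{Previous proofs}
The proof in \cite{HHP1} builds on \cite{HHP3}. That paper shows that every infinite interpretable set has an infinite subset admitting a definable finite-to-one map into a power of the field $K$, of the value group $\Gamma$, or of $K/\mathcal O$, where $\mathcal O$ is the valuation ring. It then constructs type-definable infinitesimal subgroups attached to these sorts. In \cite{HHP1}, the case of $\Gamma$ is excluded using Presburger arithmetic, and the case of $K/\mathcal O$ by studying definable subgroups of $(K/\mathcal O)^n$ and their torsion. The remaining case uses the dimension theory of imaginaries, Johnson's admissible topologies \cite{J}, and the adjoint representation.

The later paper \cite{HHP2} treats more valued fields with the same division into cases, and \cite{HHP4} streamlines the infinitesimal subgroups. The recent work \cite{GHM} on simple groups relies on the Halevi--Hasson--Peterzil theorem to handle interpretable groups. I know of no earlier proof that avoids this machinery.

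\subsection*{What is new}
The contribution is the proof, which has three steps.
\begin{enumerate}
\item In any NIP structure, a definably semisimple group has finite FC-centre (Lemma~\ref{fc}). If it has finite dp-rank, it therefore has uniform finiteness (Lemma~\ref{uf}).
\item In $K$, an infinite definable set with uniform finiteness satisfies a first-order condition which, in $F$, forces uncountability (Lemma~\ref{wide}).
\item In $F$, the elements with countable conjugacy class form the kernel of a uniformly definable adjoint representation (Proposition~\ref{ad}).
\end{enumerate}
Step (1) is the main new idea. Together with (2), it replaces all the work on $\Gamma$ and $K/\mathcal O$.

The use of the adjoint representation and of conjugacy classes in its kernel follows \cite{HHP1}, where the latter idea is credited to Gismatullin, Halupczok and Macpherson. Manifold structures on $p$-adic definable groups go back to Pillay \cite{P}, and for interpretable groups to \cite{J,HHP3}. Here we construct what is needed directly from the Baire category theorem. No result of the papers mentioned so far is used, and neither is elimination of imaginaries. We do not reprove the auxiliary dp-rank bounds of \cite{HHP1} or the results of \cite{HHP2} on other valued fields.

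\section{Standard facts}

A class of sets or maps is \emph{uniformly definable} if its members are defined by finitely many fixed formulas with varying parameters. A definable set $X$ has \emph{uniform finiteness} (UF) if in each uniformly definable class of subsets of $X$ the finite members have bounded size. This property passes to definable subsets.

We use the following facts.

\begin{enumerate}
\item[(F1)] $K$ is dp-minimal (\cite{DGL} for $\Qp$; in general \cite[Corollary 7.8]{ADHMS}, with \cite{DvdD,DHM} for the analytic case). Hence $K$ is NIP and, by subadditivity \cite{KOU}, every definable set has finite dp-rank.

\item[(F2)] (Cell decomposition \cite{De,SvdD,Cl}.) Every definable $Z\subseteq F^n$ is a finite union of definable sets, each mapped bijectively by a coordinate projection onto an open subset of some $F^e$, $0\le e\le n$. If $Z$ ranges over a uniformly definable class, the pieces can be taken uniformly definable and bounded in number. (Decompose the total space into cells, with the parameter variables first, and take fibres.)

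\item[(F3)] (Generic analyticity \cite{SvdD,DvdD}.) A definable map from a nonempty open subset of $F^m$ to $F^e$ is $F$-analytic on some ball.

\item[(F4)] (Neumann's lemma \cite{N}.) No group is a finite union of cosets of subgroups of infinite index.

\item[(F5)] The inverse function, implicit function and constant rank theorems hold for $F$-analytic maps \cite[Part II, Chapter III]{Se}. Two analytic homomorphisms between $F$-analytic groups that have the same derivative at $1$ agree near $1$ \cite[Chapter III, \S4]{Bou}.
\end{enumerate}

Of dp-rank we otherwise need only the definition. An \emph{$m\times k$ grid} is an array of sets with $m$ rows and $k$ columns, such that the sets in each row are pairwise disjoint and any choice of one set from each row has nonempty intersection. Suppose that a uniformly definable class of subsets of $X$ contains $m\times k$ grids for a fixed $m$ and all $k$. Then compactness gives an ict-pattern of depth $m$, so $X$ has dp-rank at least $m$.

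We record two consequences of these facts.
\begin{enumerate}
\item[(F2$'$)] A definable subset of $K$, or of $F$, is infinite if and only if it contains a ball.
\item[(F3$'$)] If a ball in $F^m$ is a countable union of definable sets, then one of them contains a ball.
\end{enumerate}
For (F2$'$), consider a uniformly definable class of subsets of $F$. By (F2), the members containing no ball have bounded size, and this statement transfers to $K$. For (F3$'$), Baire's theorem makes one of the sets dense in some ball. Apply (F3) to its characteristic function on that ball.

\section{Definable semisimplicity implies uniform finiteness}

In this section the ambient structure need not be a valued field.

\begin{lemma}\label{fc}
If $G$ is a definably semisimple group in an NIP structure, then $\Delta=\Delta(G)$ is finite.
\end{lemma}

\begin{proof}
Let $S$ be the definable set of elements of $G$ that commute with all their conjugates. It contains every abelian normal subgroup, definable or not. If $a\in S$, the elements of $a^G$ commute pairwise, so $Z(C_G(a^G))$ is a definable abelian normal subgroup containing $a^G$. This subgroup is finite by hypothesis. Hence $S\subseteq\Delta$.

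Next, there is a finite $T\subseteq\Delta$ such that $C_\Delta(T)$ is abelian (compare \cite[Theorem 2.25]{KLS}). Otherwise we can choose recursively $a_i,b_i\in\Delta$ that do not commute with each other, but commute with all $a_j,b_j$ for $j<i$. For each finite set $I$, the element $a_j$ then commutes with $\prod_{i\in I}b_i$ exactly when $j\notin I$. This contradicts NIP.

Enlarge $T$ to a finite union of conjugacy classes. Then $C=C_G(T)$ is a definable normal subgroup of finite index, and $\Delta\cap C$ is abelian and normal in $G$. Thus $\Delta\cap C\subseteq S\subseteq\Delta$, and so
\[
\Delta\cap C=S\cap C
\]
is definable. By hypothesis it is finite. It has finite index in $\Delta$, so $\Delta$ is finite.
\end{proof}

\begin{remark}
The proof shows that $G$ is definably semisimple if and only if $S$ is finite. So in every NIP structure, definable semisimplicity is preserved under elementary extension. In \cite{HHP1} this is deduced, for $p$-adically closed fields, from the main theorem.
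\end{remark}

The next lemma is modelled on the theorem of Dolich and Goodrick that fields of finite burden have UF \cite[Corollary 2.2]{DG}. They use sums of scalar multiples of a set, and we use products of conjugates.

\begin{lemma}\label{uf}
A definable group $G$ of finite dp-rank with finite FC-centre has UF.
\end{lemma}

\begin{proof}
Let $\Delta=\Delta(G)$. Suppose that $\mathcal X$ is a uniformly definable class of finite subsets of $G$ of unbounded size. Their images in $G/\Delta$ still have unbounded size. The preimage of a finite conjugacy class of $G/\Delta$ is finite and invariant under conjugation, so it lies in $\Delta$. Replacing $G$ by $G/\Delta$, we may therefore assume that $C_G(u)$ has infinite index for every $u\ne1$.

Let $X,Y\subseteq G$ be finite. For $u\in XX^{-1}\setminus\{1\}$ and $w\in Y^{-1}Y$, the set $\{g:gug^{-1}=w\}$ is empty or a coset of $C_G(u)$. By (F4), some $g$ lies in none of these sets. Multiplication is then injective on $Y\times gXg^{-1}$. Indeed, $yx=y'x'$ gives $x'x^{-1}=y'^{-1}y$, and the choice of $g$ forces both sides to be $1$.

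Fix $m$. By iteration, each $X\in\mathcal X$ has conjugates $X_1,\dots,X_m$ such that multiplication is injective on $X_1\times\dots\times X_m$. The sets
\[
X_1\cdots X_{i-1}\,a\,X_{i+1}\cdots X_m\qquad(1\le i\le m,\ a\in X_i)
\]
form an $m\times|X|$ grid, and they are uniformly definable as $X$ varies in $\mathcal X$. So $G$ has dp-rank at least $m$. Since $m$ was arbitrary, this is a contradiction.
\end{proof}

\section{Sets with uniform finiteness in $K$}

A ball of \emph{level} $\gamma\in\Gamma$ is a set $\{x\in K:v(x-a)\ge\gamma\}$. It is the union of $q$ balls of level $\gamma+1$, where $q$ is the size of the residue field and $1$ is the least positive element of $\Gamma$. Every nonempty definable subset of $\Gamma$ that is bounded above has a maximum. Both statements transfer from $F$.

\begin{lemma}\label{wide}
Let $X$ be an infinite set, definable in $K$, with UF. Then there is a definable relation $R\subseteq X\times K$ whose fibres $R_x\subseteq K$ are all finite, but such that $\bigcup_{x\in X}R_x$ contains a ball.
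\end{lemma}

\begin{proof}
Choose $n$ least such that some definable map $\pi$ from a subset of $K^n$ to $X$ has infinite image. Then $n\ge1$. Let $R_x\subseteq K$ be the projection of $\pi^{-1}(x)$ to the first coordinate. Infinitely many $R_x$ are nonempty. By minimality of $n$, each $a\in K$ belongs to $R_x$ for only finitely many $x$.

We claim that $R_x$ is infinite for only finitely many $x$. Suppose not. By (F2$'$), $R_x$ contains a ball for infinitely many $x$. For a ball $B$ and $r\in\Gamma$, put
\[
Y(B,r)=\{x\in X: R_x\cap B\text{ contains a ball of level }r\}.
\]
These sets are uniformly definable. Given $k\ge1$, we have $|Y(B,r)|\ge k$ when $B$ and $r$ are large enough. Fix such an $r$. All balls $B$ with $|Y(B,r)|\ge k$ have level at most $r$, so we can choose one of maximal level $\gamma$.

If $\gamma=r$, then $B\subseteq R_x$ for all $x\in Y(B,r)$, so $Y(B,r)$ is finite. If $\gamma<r$, then $Y(B,r)$ is the union of the $q$ sets $Y(B',r)$, where $B'\subseteq B$ has level $\gamma+1$. Each of these has fewer than $k$ elements, so again $Y(B,r)$ is finite. We have found a finite set $Y(B,r)$ of size at least $k$, for every $k$. This contradicts UF and proves the claim.

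Replace the finitely many infinite fibres by the empty set. Infinitely many nonempty fibres remain, and each point of $K$ lies in only finitely many of them. So their union is infinite, and it contains a ball by (F2$'$).
\end{proof}

\section{The adjoint representation over $F$}

In this section we work in $F$, and ``countable'' includes ``finite''. A \emph{chart of dimension $e\ge0$} in a definable set $X$ is a definable injection from a nonempty open subset of $F^e$ into $X$.

\begin{lemma}\label{cover}
Let $\pi:D\to X$ be a definable surjection with $D\subseteq F^n$. Then $X$ is covered by the images of countably many charts of dimension at most $n$, each of the form $\pi\circ\sigma$ with $\sigma$ a definable map into $D$. If $\pi$ ranges over a uniformly definable class, all these charts can be taken from one uniformly definable class.
\end{lemma}

\begin{proof}
Fix a countable dense set $Q\subseteq F$. A \emph{box} is a product $L=L_1\times\dots\times L_n$ in which each $L_i$ is either a ball or a singleton contained in $Q$. There are countably many boxes, and they are uniformly definable.

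Every nonempty definable $Z\subseteq F^n$ meets some box in exactly one point. Indeed, the projection of $Z$ to the first coordinate is finite or contains a ball. In either case it meets a suitable $L_1$ in exactly one point $a$. Now apply induction to the fibre of $Z$ over $a$.

Let $D_L$ be the set of $x\in D$ such that $\pi^{-1}(\pi(x))\cap L=\{x\}$. Then $\pi$ is injective on $D_L$. Taking $Z$ to be a fibre of $\pi$ shows that $X=\bigcup_L\pi(D_L)$. Decompose each $D_L$ by (F2), and let the maps $\sigma$ be the inverses of the resulting coordinate projections. The sets $D_L$ are uniformly definable as $L$ and $\pi$ vary, so (F2) also gives the last assertion.
\end{proof}

It follows that \emph{countability is a definable condition in families}. Given a family $(X_s)$ defined without parameters, take the finitely many formulas that define the charts in Lemma~\ref{cover}. Then $X_s$ is uncountable if and only if some instance of one of them defines a chart of positive dimension in $X_s$. This is a first-order condition on $s$, without parameters.

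\begin{proposition}\label{ad}
Every group $G$ definable in $F$ has a definable homomorphism $\Ad:G\to\GL_d(F)$, for some $d\ge0$, with
\[
\ker\Ad=\{g\in G:g^G\text{ is countable}\}.
\]
If $G$ ranges over a uniformly definable class of groups, then $d$ is bounded and the maps $\Ad$ can be taken uniformly definable.
\end{proposition}

\begin{proof}
Fix a definable surjection $\pi:D\to G$ with $D\subseteq F^n$. Let $(\psi_i)$ be the charts given by Lemma~\ref{cover}, and let $d\le n$ be their largest dimension. If $d=0$, then $G$ is countable and the trivial homomorphism works. Assume $d>0$.

By (F3$'$) and (F3), any definable map from a nonempty open subset of $F^m$ to $G$ has the form $\psi_i\circ f$ on some ball, with $f$ analytic. Also, an injective analytic map on an open subset of $F^m$ has derivative of rank $m$ on a dense open set. To see this, apply the constant rank theorem at a point of maximal rank in any given ball. These two remarks show that \emph{every chart in $G$ has dimension at most $d$}.

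\smallskip
\emph{Step 1: a compact analytic subgroup $P$.}
Take a chart $\varphi$ of dimension $d$. By the first remark, on some product of balls we have
\[
\varphi(x)\varphi(y)=\psi(f(x,y)),
\]
where $\psi$ is one of the $\psi_i$ and $f$ is analytic. The map $f$ is injective in each of $x$ and $y$ separately. By the second remark, $\partial f/\partial x$ and $\partial f/\partial y$ each have rank $d$ on a dense open set. So $\psi$ has dimension $d$, and both derivatives are invertible at some point $(a,b)$. Put $c=f(a,b)$ and
\[
\chi(z)=\varphi(a)^{-1}\,\psi(c+z)\,\varphi(b)^{-1}.
\]
This is a chart with $\chi(0)=1$, and
\[
\chi\bigl(f(x,b)-c\bigr)\,\chi\bigl(f(a,y)-c\bigr)
=\varphi(a)^{-1}\varphi(x)\cdot\varphi(y)\varphi(b)^{-1}
=\chi\bigl(f(x,y)-c\bigr).
\]
By the inverse function theorem, $z=f(x,b)-c$ and $z'=f(a,y)-c$ are analytic coordinates near $a$ and $b$. Hence $\chi(z)\chi(z')=\chi(\mu(z,z'))$ near $(0,0)$, with $\mu$ analytic.

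Since $\chi$ is injective and $\chi(0)=1$, we have $\mu(z,0)=\mu(0,z)=z$. So $\mu(z,z')=z+z'$ up to terms of degree at least $2$. The implicit function theorem gives an analytic map $\iota$ with $\mu(z,\iota(z))=0$, and $\iota(z)=-z$ up to terms of degree at least $2$. By the ultrametric inequality, a small enough ball $B$ about $0$ is closed under $\mu$ and $\iota$. Thus $P=\chi(B)$ is a definable subgroup of $G$, and $\chi$ makes it a compact $F$-analytic group.

\smallskip
\emph{Step 2: $P$ has countable index.}
Suppose not, and apply Lemma~\ref{cover} to $D\to G\to G/P$. We obtain a nonempty open $V\subseteq F^e$ with $e\ge1$, and a definable $\sigma:V\to D$, such that the cosets $\pi(\sigma(y))P$ are distinct for distinct $y\in V$. Then $(y,z)\mapsto\pi(\sigma(y))\chi(z)$, on $V\times B$, is a chart in $G$ of dimension $e+d>d$. This is impossible.

Consequently, for a definable subgroup $H\le G$,
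\begin{equation}\label{open}
H\text{ has countable index in }G\iff H\cap P\text{ is open in }P.
\end{equation}
Indeed, if the index is countable, some coset of $H\cap P$ in $P$ has interior by (F3$'$), so $H\cap P$ is open. Conversely, an open subgroup of the compact group $P$ has finite index in $P$, hence countable index in $G$.

\smallskip
\emph{Step 3: the representation.}
For $g\in G$, the subgroup $P_g=P\cap g^{-1}Pg$ is open in $P$ by \eqref{open}. The definable homomorphism $c_g:P_g\to P$, $x\mapsto gxg^{-1}$, is analytic near some point by (F3), and hence everywhere by translation. Let $\Ad(g)$ be the derivative at $0$ of
\[
z\longmapsto\chi^{-1}\bigl(g\chi(z)g^{-1}\bigr).
\]
By the chain rule, $\Ad$ is a homomorphism $G\to\GL_d(F)$. By (F5), $\Ad(g)=1$ if and only if $c_g$ agrees with the inclusion $P_g\to P$ near $1$. This says that $C_G(g)\cap P$ is open in $P$. By \eqref{open}, that is equivalent to $g^G$ being countable.

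Finally, the $\varepsilon$--$\delta$ definition of the derivative defines $\Ad$ from the group law, the chart $\psi$, and the parameters $\varphi(a),\varphi(b),c$, by a formula depending only on $d\le n$. Uniformity therefore follows from Lemma~\ref{cover}.
\end{proof}

\section{Proof of the theorem}

Let $G$ be definably semisimple in $K$. By (F1) and Lemmas~\ref{fc} and~\ref{uf}, $\Delta(G)$ is finite and $G$ has UF.

Being a group is a first-order condition on parameters, so we can write $G=G_{t_0}$ for a family of groups $(G_t)$ defined without parameters. By the observation after Lemma~\ref{cover}, there is a parameter-free formula $\theta(t,g)$ which says, \emph{in $F$}, that $g\in G_t$ and $g^{G_t}$ is countable. By Proposition~\ref{ad}, there are finitely many formulas for which $F$ satisfies the following sentence:
\begin{quote}
for every $t$, some instance of one of these formulas defines a homomorphism from $G_t$ to the corresponding $\GL_d$, with kernel $\{g:\theta(t,g)\}$.
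\end{quote}
The sentence also holds in $K$. So there is a definable homomorphism $G\to\GL_d(K)$ with kernel $N=\{g\in G:K\models\theta(t_0,g)\}$. It remains to show that $N=\Delta(G)$.

For each $k$, the implication $|g^{G_t}|\le k\Rightarrow\theta(t,g)$ holds in $F$, and hence in $K$. So $\Delta(G)\subseteq N$.

Now let $g_0\in G$ have an infinite conjugacy class. This class has UF, so Lemma~\ref{wide} gives a relation $R\subseteq g_0^G\times K$. Write $R=R^{s_0}$ for a family of relations $(R^s)$ defined without parameters, and consider the sentence:
\begin{quote}
for all $t$, $s$ and $g\in G_t$, if none of the sets $R^s_x$ with $x\in g^{G_t}$ contains a ball, but their union does, then $\neg\theta(t,g)$.
\end{quote}
It holds in $F$, because these sets are finite by (F2$'$), and countably many finite sets cannot cover a ball of $F$. It therefore holds in $K$, and applying it to $(t_0,s_0,g_0)$ gives $g_0\notin N$. Thus $N=\Delta(G)$. \qed

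\end{document}
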